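\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\er}{er}

\title{Treedepth and local search on the king's graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We close a gap left open by Donna Llewellyn and Craig Tovey [Dividing and conquering the square, Discrete Appl.\ Math.\ \textbf{43} (1993)]. They studied how many entries of an $n\times n$ matrix must be read in order to find one that is smaller than its (up to eight) neighbours, and proved a lower bound of $2n$ and an upper bound of $3n+O(\log n)$. We show that the answer is $3n\pm O(\log n)$.

This follows from a sharp lower bound on the treedepth of the $n\times n$ king's graph, also known as the nine-point mesh. For $n=2^k-1$ the treedepth is exactly $3n-2k$, so nested dissection produces an elimination tree of the least possible height. The same proof shows that the edge ranking number of the $n\times n$ grid is at least $3n-3$, with equality when $n$ is a power of two.
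\end{abstract}

\section{Introduction}

\begin{definition}
The \emph{treedepth} $\td(G)$ of a graph $G$ is $0$ if $G$ has no vertices, and is the largest treedepth of a component if $G$ is disconnected. If $G$ is connected, then
\[
\td(G):=1+\min_{v\in V(G)}\td(G-v).
\]
\end{definition}

This parameter is also called the vertex ranking number or the ordered chromatic number (see \cite{NO,CT}). It is the least height of an elimination tree of $G$, and so it measures how far the Cholesky factorization of a sparse matrix with graph $G$ can be parallelized \cite{Liu}.

Let $P_n$ be the path on $n$ vertices. The \emph{grid} $P_m\,\square\,P_n$ and the \emph{king's graph} $P_m\boxtimes P_n$ have vertex set $\{1,\dots,m\}\times\{1,\dots,n\}$. Two vertices are adjacent in the grid if their $\ell_1$ distance is $1$, and in the king's graph if their $\ell_\infty$ distance is $1$. The king's graph is the finite element mesh for which George \cite{George} introduced \emph{nested dissection}: delete the middle column, delete the middle row of each half, and recurse. This shows that $\td(P_n\boxtimes P_n)\le 3n$.

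\begin{definition}
Suppose that distinct unknown real numbers are placed on the vertices of a graph $G$, and that a query reveals the number at one vertex. A \emph{local minimum} is a vertex whose number is smaller than those of all its neighbours. We write $q(G)$ for the least worst-case number of queries of a deterministic algorithm that finds a local minimum.
\end{definition}

Llewellyn, Tovey and Trick \cite{LTT} related $q(G)$ to the cost of recursively separating $G$. Llewellyn and Tovey \cite{LT} then took up the problem of finding the leading constant for a square matrix. For the king's graph they obtained
\[
2n\le q(P_n\boxtimes P_n)\le 3n+O(\log n),
\]
and for the grid they obtained the constants $\sqrt2$ and $2.554$.

Later work has concentrated on the grid. Bar-Noy, Cheilaris, Lampis, Mitsou and Zachos \cite{BCLMZ} bounded its treedepth above by about $2.519n$, and Cheilaris and T\'oth \cite{CT} bounded it below by $5n/3-O(\log n)$; see also \cite{Chen,Mityagin}. Thus cutting along rows and columns is far from optimal for the grid. The treedepth of general strong products is studied in \cite{FA}, where the general lower bound gives $n$ for the king's graph. We know of no earlier improvement on the constant $2$ of Llewellyn and Tovey.

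We prove that for the king's graph the right constant is $3$. All logarithms are to base $2$, and $\nu(n)$ is the number of ones in the binary expansion of $n$.

\begin{theorem}\label{thm:king}
If $1\le m\le n\le 2m+1$, then
\[
\td(P_m\boxtimes P_n)\ge 2m+n-\log\bigl((m+1)(n+1)\bigr)-0.9 .
\]
Moreover, $\td(P_n\boxtimes P_n)\le 3n-2\nu(n)$. In particular, $\td(P_n\boxtimes P_n)=3n-O(\log n)$, and $\td(P_n\boxtimes P_n)=3n-2k$ when $n=2^k-1$.
\end{theorem}

\begin{theorem}\label{thm:search}
For every $n\ge1$ we have $q(P_n\boxtimes P_n)>3n-2\log(n+1)-2$. Consequently $q(P_n\boxtimes P_n)=3n\pm O(\log n)$.
\end{theorem}

The \emph{edge ranking number} $\er(G)$ is the treedepth of the line graph of $G$. It was studied by Iyer, Ratliff and Vijayan \cite{IRV} as the number of parallel stages needed to assemble a product from its parts. Our argument determines it asymptotically for the square grid.

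\begin{theorem}\label{thm:edge}
If $1\le m\le n\le 2m$, then $\er(P_m\,\square\,P_n)\ge 2m+n-3$. Moreover, $\er(P_n\,\square\,P_n)\le 3n-3+2\lceil\log n\rceil$, and $\er(P_n\,\square\,P_n)=3n-3$ when $n$ is a power of two.
\end{theorem}

The upper bounds in these theorems come from standard constructions. The three lower bounds are new, and they all follow from one inequality about cutting a rectangle into cells.

\begin{definition}\label{def:f}
A \emph{polyomino} is a finite non-empty set $S\subset\mathbb Z^2$ that induces a connected subgraph of the infinite grid. Its elements are \emph{cells}. For disjoint sets $A$ and $B$, let $e(A,B)$ be the number of grid edges between them. A \emph{bond} of $S$ is a partition $(A,B)$ of $S$ into two polyominoes. For $\delta\in\{0,1\}$, put $f_\delta(S):=0$ if $|S|=1$, and otherwise
\[
f_\delta(S):=\min_{(A,B)}\Bigl(e(A,B)-\delta+\max\{f_\delta(A),f_\delta(B)\}\Bigr),
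\]
where $(A,B)$ ranges over the bonds of $S$. A bond attaining the minimum is \emph{optimal}.
\end{definition}

For a rectangle $R$ consisting of $x\times y$ cells, let
\[
T(R):=\min\{2x+y,\ x+2y,\ 4x,\ 4y\}.
\]
Thus $T(R)=2x+y$ when $x\le y\le 2x$.

\begin{theorem}\label{thm:main}
For $\delta\in\{0,1\}$ and every rectangle $R$,
\[
f_\delta(R)\ge T(R)-3-\delta\,(\log|R|+0.9).
\]
\end{theorem}

\section{Reduction to polyominoes}

In this section we deduce Theorems~\ref{thm:king}, \ref{thm:search} and~\ref{thm:edge} from Theorem~\ref{thm:main}. We need two basic properties of $f_\delta$.

\begin{lemma}\label{lem:basic}
Let $S$ be a polyomino.
\begin{enumerate}
\item[(a)] If $S$ is partitioned into polyominoes $S_1,\dots,S_k$, with $E$ edges between different parts, then $f_\delta(S)\le E-\delta(k-1)+\max_i f_\delta(S_i)$.
\item[(b)] If $U\subseteq S$ is a polyomino, then $f_\delta(U)\le f_\delta(S)$.
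\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we use induction on $k$, the case $k=1$ being trivial. Contract each part to a vertex, and suppose that $S_k$ is a leaf of a spanning tree of the resulting graph. Then $(S_k,S\setminus S_k)$ is a bond. Let $E'=E-e(S_k,S\setminus S_k)$. Since $S\setminus S_k$ is connected, $E'\ge k-2$. By induction, both sides of the bond therefore have $f_\delta$ at most $E'-\delta(k-2)+\max_i f_\delta(S_i)$, and (a) follows.

For (b) we use induction on $|S|$, the case $|S|=1$ being trivial. Let $(A,B)$ be an optimal bond of $S$. If $U$ lies in one side, say $A$, then $f_\delta(U)\le f_\delta(A)\le f_\delta(S)$. Otherwise, partition $U$ into the components of $U\cap A$ and of $U\cap B$. There are at least two parts, and at most $e(A,B)$ edges between them. By induction each part has $f_\delta$ at most $\max\{f_\delta(A),f_\delta(B)\}$. Now apply (a).
\end{proof}

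In the next proof the cells play the part of the finite elements of the mesh, a point of view that goes back to \cite{George,ESS}.

\begin{proof}[Proof of Theorem~\ref{thm:king}]
Call a $2\times2$ rectangle a \emph{block}. For a set $Y$ of blocks, let $K[Y]$ be their intersection graph. For a polyomino $S$, let $\rho(S)$ be the dimension of its cycle space, that is, its number of edges minus $|S|-1$. The $4$-cycles of distinct blocks are linearly independent, so $S$ contains at most $\rho(S)$ blocks. In the setting of Lemma~\ref{lem:basic}(a) we have $E-(k-1)=\rho(S)-\sum_i\rho(S_i)$.

We show by induction on $|Y|$ that if $Y$ is any set of blocks contained in a polyomino $S$, then
\begin{equation}\label{eq:blocks}
f_1(S)\le \td(K[Y])+\rho(S)-|Y|.
\end{equation}
If $Y$ is empty, apply Lemma~\ref{lem:basic}(a) to the partition into single cells. If $K[Y]$ is connected, then deleting a suitable block lowers both $\td(K[Y])$ and $|Y|$ by one, and the inductive hypothesis applies.

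Otherwise let $Y_1,\dots,Y_k$ be the components of $K[Y]$, and let $S_i$ be the union of the blocks in $Y_i$. The $S_i$ are disjoint polyominoes. Together with the remaining single cells they partition $S$, so
\[
f_1(S)\le\rho(S)-\sum_j\rho(S_j)+\max_i\bigl(\td(K[Y_i])+\rho(S_i)-|Y_i|\bigr).
\]
Since $\rho(S_j)\ge|Y_j|$ for every $j$, this proves \eqref{eq:blocks}.

Now let $R$ be an $(m+1)\times(n+1)$ rectangle and let $Y$ consist of all its blocks. Then $K[Y]=P_m\boxtimes P_n$ and $\rho(R)=mn=|Y|$, so $\td(P_m\boxtimes P_n)\ge f_1(R)$. As $T(R)=2m+n+3$, Theorem~\ref{thm:main} gives the lower bound.

For the upper bound write $a_n=\td(P_n\boxtimes P_n)$ and $a_0=0$. Nested dissection gives $a_n\le n+\lfloor n/2\rfloor+a_{\lfloor n/2\rfloor}$, and hence $a_n\le 3n-2\nu(n)$ by induction. For $n=2^k-1$, the only integer between the two bounds is $3n-2k$.
\end{proof}

The following adversary argument is essentially that of Llewellyn, Tovey and Trick \cite{LTT}.

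\begin{proof}[Proof of Theorem~\ref{thm:search}]
By Theorem~\ref{thm:king} and the upper bound of \cite{LT}, it suffices to show that $q(G)\ge\td(G)-1$ for every connected graph $G$.

The adversary keeps a connected set $U$ of vertices that have not yet been given numbers, starting with $U=V(G)$. Each new batch of numbers is smaller than all earlier ones. The invariant is that each vertex outside $U$ has a neighbour that lies in $U$ or has a smaller number.

A query outside $U$ is answered with the number already chosen. Suppose that $v\in U$ is queried and $|U|\ge2$. Choose a component $U'$ of $G[U]-v$ with $\td(G[U'])\ge\td(G[U])-1$. The set $U\setminus U'$ is connected. Give its vertices distinct numbers that increase with the distance from $v$ in $G[U\setminus U']$, and replace $U$ by $U'$. The invariant is preserved, because $v$ has a neighbour in $U'$.

After at most $\td(G)-2$ queries we still have $|U|\ge2$. If the algorithm now outputs $z$, choose $v\in U\setminus\{z\}$ and number $U$ increasingly with the distance from $v$ in $G[U]$. Then $v$ is the only local minimum, so the output is wrong.
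\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Identify a polyomino $S$ with the graph it induces. We show by induction on $|S|$ that $\er(S)=f_0(S)$. Deleting the edges of an optimal bond shows that $\er(S)\le f_0(S)$.

Conversely, as long as the graph is connected and has an edge, we can delete an edge so that $\er$ drops by one. Do this until the graph falls into two components, with vertex sets $A$ and $B$, and let $k$ be the number of deleted edges. Then $(A,B)$ is a bond. At most $k-e(A,B)$ deleted edges lie inside $A$, and restoring an edge raises $\er$ by at most one. Hence $\er(A)\le\er(S)-e(A,B)$, and likewise for $B$. By induction, $f_0(S)\le\er(S)$.

The lower bound is now Theorem~\ref{thm:main} with $\delta=0$. Writing $b_n=\er(P_n\,\square\,P_n)$ and halving twice, we get $b_1=0$ and $b_n\le n+\lceil n/2\rceil+b_{\lceil n/2\rceil}$ for $n\ge2$. Both upper bounds follow by induction.
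\end{proof}

\section{Proof outline of Theorem~\ref{thm:main}}

From now on we fix $\delta$ and write $f=f_\delta$. Let $p(S)$ be half the number of grid edges between a polyomino $S$ and $\mathbb Z^2\setminus S$. For every bond $(A,B)$ of $S$,
\begin{equation}\label{eq:p}
p(A)+p(B)=p(S)+e(A,B).
\end{equation}
The columns that meet $S$ form an interval, and so do the rows. Their numbers are the \emph{width} $w(S)$ and the \emph{height} $h(S)$. Each of these lines contains at least two edges leaving $S$, so
\begin{equation}\label{eq:iso}
p(S)\ge w(S)+h(S)\ge2\sqrt{|S|}.
\end{equation}
This is the classical projection proof of the edge-isoperimetric inequality \cite{LW,BL}. See \cite{SS} for the same comparison of a set with its hull in another lattice graph.

By \eqref{eq:p}, the cost of a sequence of cuts can be read off from the perimeters of the parts that are cut away. In Section~\ref{sec:area} we combine this with \eqref{eq:iso} to bound $f(S)$ from below for every polyomino. Isoperimetric arguments for problems of this type appear in \cite{LTT,Mityagin}, and edge rankings are bounded through vertex partitions in \cite{LJW}. For a square, our estimate gives the constant $2\sqrt2$.

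Since $2\sqrt2$ is close to $3$, a counterexample to Theorem~\ref{thm:main} must be nearly extremal for this estimate. In Section~\ref{sec:balanced} we show that an optimal bond of a nearly extremal polyomino either is balanced or removes a very small part. We also show that the removal of a very small part can be postponed at no cost.

In Section~\ref{sec:rect} we apply this to a smallest counterexample and then to its two halves. We obtain four pieces, one at each corner. Their widths and heights bound the cost of the cuts from below, and they also force the pieces to contain certain rectangles. We exhibit four such rectangles and show that at least one of them would be a smaller counterexample.

\section{The lower bound for polyominoes}

\subsection{A bound in terms of area}\label{sec:area}

Put $c:=2+2\sqrt2=4.828427\ldots$ and
\[
W(S):=f(S)+p(S)+3+\delta\log|S|.
\]
If $(A,B)$ is an optimal bond of $S$, with its sides in either order, then \eqref{eq:p} gives
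\begin{equation}\label{eq:W}
W(A)+p(B)\le W(S)+\delta\log\frac{2|A|}{|S|}.
\end{equation}

\begin{lemma}\label{lem:area}
Every polyomino $S$ satisfies $W(S)\ge c\sqrt{|S|}$.
\end{lemma}

\begin{proof}
We use induction on $N=|S|$. A single cell has $W=5$. For $N\ge2$, take an optimal bond $(A,B)$ with $|B|\le|A|$. By \eqref{eq:iso}, \eqref{eq:W} and induction, $W(S)\ge g(\sqrt{|B|})$, where
\[
g(x):=c\sqrt{N-x^2}+2x-\delta\log\frac{2(N-x^2)}{N},\qquad 1\le x\le\sqrt{N/2}.
\]
On this interval $N-x^2\ge1$ and $N+x^2\le 3N/2$. Since $c>3/\ln2$, we get
\[
g''(x)=-\frac{cN}{(N-x^2)^{3/2}}+\frac{2\delta(N+x^2)}{(N-x^2)^2\ln 2}<0.
\]
It is therefore enough to check the endpoints.

We have $g(\sqrt{N/2})=(c+2)\sqrt{N/2}=c\sqrt N$, which also settles the case $N=2$. For $N\ge3$, the inequality $g(1)\ge c\sqrt N$ follows from
\[
1+\log\frac N{N-1}\ge\frac{c}{\sqrt N+\sqrt{N-1}}.
\]
For $N=3,4,5,6$ the left side exceeds $1.58$, $1.41$, $1.32$, $1.26$, and the right side is less than $1.54$, $1.30$, $1.15$, $1.04$, respectively. For $N\ge7$ the right side is less than $1$.
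\end{proof}

We also need a crude bound in the other direction.

\begin{lemma}\label{lem:crude}
Every polyomino $S$ satisfies $f(S)\le3p(S)-6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b) and \eqref{eq:iso}, we may replace $S$ by the smallest rectangle containing it, with sides $x\le y$. The case $y=1$ is clear. If $y\ge2$, halve the longer side. By induction on the area,
\[
f(S)\le x+3(x+\lceil y/2\rceil)-6\le3(x+y)-6,
\]
because $x\le y\le3\lfloor y/2\rfloor$.
\end{proof}

\subsection{Existence of a balanced bond}\label{sec:balanced}

\begin{definition}
A bond $(A,B)$ of $S$ is \emph{balanced} if $|A|,|B|>0.368\,|S|$.
\end{definition}

The function $\varphi(\beta):=c\sqrt{1-\beta}+2\sqrt\beta$ is concave on $[0,1]$, and
\begin{equation}\label{eq:phi}
\varphi(0.05)>5.15,\quad\varphi(0.25)>5.18,\quad\varphi(0.368)>5.051,\quad\varphi(0.4)>5.004 .
\end{equation}
Since $\sqrt{0.36}+\sqrt{0.64}=1.4$ and $1.4c>6.759$, every balanced bond satisfies
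\begin{equation}\label{eq:roots}
c\sqrt{|A|}+c\sqrt{|B|}>6.759\sqrt{|S|}.
\end{equation}

\begin{lemma}\label{lem:balanced}
If $S$ is a polyomino with $|S|\ge2$ and $W(S)+0.6\,\delta\le5.05\sqrt{|S|}$, then $S$ has a balanced optimal bond.
\end{lemma}

\begin{proof}
We use induction on $N=|S|$. Let $(A,B)$ be any optimal bond, with $|B|=\beta N\le N/2$. We first show that
\begin{equation}\label{eq:dichotomy}
\beta<0.05\quad\text{or}\quad\beta>0.368.
\end{equation}
By \eqref{eq:iso}, \eqref{eq:W} and Lemma~\ref{lem:area},
\[
(\varphi(\beta)-5.05)\sqrt N\le\delta\bigl(0.4+\log(1-\beta)\bigr).
\]
If $0.25\le\beta\le0.368$, the left side is positive by \eqref{eq:phi}, and the right side is not. If $0.05\le\beta\le0.25$, the left side exceeds $0.1\sqrt N\ge0.1/\sqrt\beta$, and the right side is at most $0.4-\beta$. This is impossible, since the maximum of $\sqrt\beta\,(0.4-\beta)$, attained at $\beta=2/15$, is less than $0.098$. So \eqref{eq:dichotomy} holds for every optimal bond.

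We may now assume that $\beta<0.05$, so $N>20$. By \eqref{eq:iso} and \eqref{eq:W},
\[
W(S)-W(A)\ge p(B)-1\ge\sqrt{|B|}\ge5.05\bigl(\sqrt N-\sqrt{|A|}\bigr).
\]
Hence $A$ satisfies the hypothesis of the lemma. Let $(A_1,A_2)$ be a balanced optimal bond of $A$, with $|A_2|\le|A_1|$.

Next we show that $f(B)\le f(A_2)$. By \eqref{eq:W} and Lemma~\ref{lem:area},
\[
p(B)\le\bigl(5.05-c\sqrt{0.95}\bigr)\sqrt N+0.4\le0.344\sqrt N+0.4,
\]
so $f(B)\le1.04\sqrt N-4.8$ by Lemma~\ref{lem:crude}. On the other hand, $\log(2|A_1|/|A|)<\log1.264<0.6$, so \eqref{eq:W} gives $W(A_1)+p(A_2)\le5.05\sqrt{|A|}$. By Lemma~\ref{lem:area} and \eqref{eq:roots},
\[
W(A_2)-p(A_2)\ge(6.759-5.05)\sqrt{|A|}\ge1.66\sqrt N .
\]
As $|A_2|\le N/2$, we obtain $f(A_2)\ge1.66\sqrt N-2-\log N$. Since $\log N<0.62\sqrt N+2$ for all $N>0$, indeed $f(B)\le f(A_2)$.

Finally we exchange the order of the two cuts. Choose $i$ such that $B$ is adjacent to $A_i$, let $j=3-i$, and put $M=\max\{f(A_1),f(A_2)\}\ge f(B)$. Then $(A_i\cup B,A_j)$ is a bond of $S$, and both of its sides have $f$ at most $e(A_i,B)-\delta+M$. Its value in Definition~\ref{def:f} is therefore at most
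\[
e(A_i\cup B,A_j)+e(A_i,B)-2\delta+M=e(A,B)-\delta+f(A)\le f(S).
\]
So this bond is optimal. Both of its sides have more than $0.05N$ cells, so it is balanced by \eqref{eq:dichotomy}.
\end{proof}

\section{The lower bound for rectangles}\label{sec:rect}

\subsection{A smallest counterexample}

Suppose that Theorem~\ref{thm:main} fails, and let $R$ be a counterexample with the fewest cells. Let its sides be $x\le y$. The theorem holds for a single cell, so $|R|\ge2$. Also $y\le2x$, since otherwise an $x\times2x$ subrectangle would be a smaller counterexample by Lemma~\ref{lem:basic}(b). Write $T=T(R)=2x+y$.

We shall cut $R$ along a balanced optimal bond, and then cut each side along a balanced optimal bond. We call $R$ the \emph{piece} of level $0$, the two sides the pieces of level $1$, and their sides the pieces of level $2$. For a piece $S$ of level $i$, define
\[
F(S):=f(S)+3+\delta(\log|R|+0.9-i),\qquad V(S):=F(S)+p(S).
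\]
Our assumption is that $F(R)<T$. Since $2^i|S|/|R|\le1.264^2<2^{0.9}$, Lemma~\ref{lem:area} gives
\begin{equation}\label{eq:V}
V(S)=W(S)+\delta\Bigl(0.9-\log\frac{2^i|S|}{|R|}\Bigr)\ge c\sqrt{|S|}.
\end{equation}
If a piece $S$ is cut into pieces $X$ and $Y$, then
\begin{equation}\label{eq:step}
F(X)+e(X,Y)\le F(S)\quad\text{and}\quad V(X)+p(Y)\le V(S).
\end{equation}
The minimality of $R$ is used through the following claim.

\begin{claim}\label{cla:min}
Let $Q$ be a rectangle contained in a piece $S$ of level $i\in\{1,2\}$, and let $E$ be the total number of edges in the $i$ bonds leading to $S$. Then $T(Q)+E\le T$. The inequality is strict if $|Q|\le2^{-i}|R|$.
\end{claim}

\begin{proof}
Theorem~\ref{thm:main} holds for $Q$, and $f(Q)\le f(S)$. Also $F(S)+E<T$ by \eqref{eq:step}. Together these give
\[
T(Q)+E<T+\delta\log\frac{2^i|Q|}{|R|}.
\]
The last term is less than $1$, and the other terms are integers. If $|Q|\le2^{-i}|R|$, the last term is at most $0$.
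\end{proof}

\subsection{The first cut}

Since $1\le y/x\le2$, we have $3x+2y\le5\sqrt{xy}$ and $5x+3y\le8\sqrt{xy}$. In particular,
\[
W(R)+0.9\,\delta=V(R)<3x+2y\le5\sqrt{|R|}.
\]
By Lemma~\ref{lem:balanced}, $R$ has a balanced optimal bond $(A,B)$, which we fix.

\begin{claim}\label{cla:first}
We have $|A|,|B|>0.4|R|$ and
\begin{equation}\label{eq:cut}
e(A,B)<5x+3y-6.79\sqrt{xy}.
\end{equation}
Each of $A$ and $B$ contains a complete row or column of $R$.
\end{claim}

\begin{proof}
Let the smaller side have $\beta|R|$ cells. By \eqref{eq:iso}, \eqref{eq:V} and \eqref{eq:step} we have $\varphi(\beta)<5$. As $\beta>0.368$, it follows from \eqref{eq:phi} that $\beta>0.4$. Consequently
\[
V(A)+V(B)\ge c\bigl(\sqrt{0.4}+\sqrt{0.6}\bigr)\sqrt{xy}>6.79\sqrt{xy}.
\]
By \eqref{eq:p} and \eqref{eq:step}, we have $V(A)+V(B)+p(R)+e(A,B)\le2V(R)<6x+4y$. This proves \eqref{eq:cut}, and so $e(A,B)<1.21\sqrt{xy}$.

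If $A$ contained no complete row or column, every row and column meeting $A$ would contain an edge between $A$ and $B$. Then $e(A,B)\ge2\sqrt{|A|}>1.26\sqrt{xy}$, a contradiction. The same applies to $B$.
\end{proof}

The two lines given by Claim~\ref{cla:first} are disjoint, hence parallel. After transposing, we may assume that they are columns. Then both $A$ and $B$ meet every row.

\emph{From now on we take the height of $R$ as the unit of length.} That is, if $R$ has $H$ rows, we divide widths, heights, numbers of edges and the quantities $p,F,V,T$ by $H$, and we divide numbers of cells by $H^2$. The relations \eqref{eq:p}, \eqref{eq:iso}, \eqref{eq:roots}, \eqref{eq:step}, \eqref{eq:cut}, the bound $V(S)\ge c\sqrt{|S|}$ and Claim~\ref{cla:min} are unaffected. Now $R$ has height $1$, its width and area are some $b\in[\frac12,2]$, and
\[
T=2+b-\eta,\qquad\text{where }\eta:=\max\{0,1-b\}.
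\]

The columns meeting $A$ and those meeting $B$ form two proper intervals that cover all columns. So the columns contained in $A$ form a rectangle of some width $\ell>0$ at one end of $R$, and those contained in $B$ form a rectangle of some width $r>0$ at the other end. By symmetry we assume that $\ell\ge r$ and that $A$ is on the left. Every row, and every column outside these two rectangles, contains an edge between $A$ and $B$. Thus
\begin{equation}\label{eq:cutlow}
e(A,B)\ge1+(b-\ell-r)\ge1.
\end{equation}
Put
\[
s:=\tfrac12-\ell,\qquad s':=\tfrac12-r,\qquad\sigma:=s+s'.
\]

\begin{claim}\label{cla:shape}
We have $0<s\le s'$, $\sigma<0.21$ and $0.9<\sqrt b<1.1$.
\end{claim}

\begin{proof}
Suppose that $\ell\ge\frac12$. The $\ell\times1$ rectangle $Q\subseteq A$ has $T(Q)=1+\ell+\min\{1,\ell\}$. Since $r\le\min\{1,\ell\}$, \eqref{eq:cutlow} gives
\[
T(Q)+e(A,B)\ge2+b+\min\{1,\ell\}-r\ge T.
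\]
As $\ell+r\le b\le2$, equality is possible only if $\ell=r$, and then $|Q|\le|R|/2$. In either case this contradicts Claim~\ref{cla:min}. Hence $0<s\le s'$.

By \eqref{eq:cutlow} we have $e(A,B)\ge b+\sigma$. Write $z=\sqrt b$. If $b\ge1$, then \eqref{eq:cut} gives $0<\sigma<2z^2-6.79z+5$. This quadratic decreases on $[1,\sqrt2]$, equals $0.21$ at $z=1$, and is negative at $z=1.1$. The claim follows in this case.

If $b\le1$, then \eqref{eq:cut} and $e(A,B)\ge1$ give $5z^2-6.79z+2>0$. This convex quadratic is negative at $0.7$ and at $0.9$, and $z\ge1/\sqrt2$, so $z>0.9$. Finally, \eqref{eq:cut} gives $\sigma<4z^2-6.79z+3$, which is at most $0.21$ on $[0.9,1]$.
\end{proof}

\subsection{The second cuts}

We have $p(B)\ge1+b-\ell$, $p(A)\ge1+b-r$ and $V(R)<T+1+b$. So \eqref{eq:step} gives
\begin{equation}\label{eq:VA}
V(A)<T+\ell\quad\text{and}\quad V(B)<T+r.
\end{equation}
The proofs of the next two claims do not use $\ell\ge r$, so we give them for $A$ only.

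\begin{claim}\label{cla:second}
We have $|A|>0.474\,b$ and $V(A)<5.05\sqrt{|A|}$, and $A$ has a balanced optimal bond. The same holds for $B$.
\end{claim}

\begin{proof}
Again let $z=\sqrt b\in(0.9,1.1)$. In this range,
\[
T+\tfrac12=\min\{z^2+\tfrac52,\ 2z^2+\tfrac32\}\le3.5z.
\]
By \eqref{eq:V} and \eqref{eq:VA} we get $|B|<(3.5/c)^2b<0.526\,b$, so $|A|>0.474\,b$.

Next, $\ell\le|A|<T$, and $(T+a)/\sqrt a$ decreases for $0<a\le T$. Therefore
\[
\frac{V(A)}{\sqrt{|A|}}<\frac{T+0.474z^2}{z\sqrt{0.474}}\le\frac{3.474}{\sqrt{0.474}}<5.05.
\]
For the middle inequality, note that $(T+0.474z^2)/z$ equals $1/z+2.474z$ on $[0.9,1]$, where it increases, and equals $2/z+1.474z$ on $[1,1.1]$, where it decreases.

Finally, $\log(2|A|/|R|)<\log1.2<0.3$. So, in the original units, \eqref{eq:V} gives $W(A)+0.6\,\delta\le V(A)<5.05\sqrt{|A|}$. Since $0<\ell<\frac12$, we have $H\ge3$, and $A$ has at least three cells. Now Lemma~\ref{lem:balanced} applies.
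\end{proof}

Fix balanced optimal bonds $(A_1,A_2)$ of $A$ and $(B_1,B_2)$ of $B$.

\begin{claim}\label{cla:corners}
Each piece $S$ of level $2$ has $F(S)>1$ and $h(S)<1$.
\end{claim}

\begin{proof}
By \eqref{eq:step}, \eqref{eq:V}, \eqref{eq:roots} and Claim~\ref{cla:second},
\begin{align*}
F(A_1)=V(A_1)-p(A_1)&\ge V(A_1)+V(A_2)-V(A)\\
&>1.7\sqrt{|A|}>1.7\cdot0.9\sqrt{0.474}>1,
\end{align*}
and likewise $F(A_2)>1$. Since $F(A)<T-e(A,B)<2$, it follows from \eqref{eq:step} that $e(A_1,A_2)<1$. Hence some row of the $\ell\times1$ rectangle $Q\subseteq A$ lies entirely in $A_1$ or entirely in $A_2$.

Suppose that one of these two pieces has height $1$. If it contains no row of $Q$, then the other piece meets every row of $Q$ and contains one of them. So in any case one piece, say $A_1$, has height $1$ and width at least $\ell$. By \eqref{eq:step} and \eqref{eq:VA},
\[
c\sqrt{|A_2|}\le V(A)-p(A_1)<T-1\le1+b<2.012\sqrt b,
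\]
where the last step uses $0.9<\sqrt b<1.1$. But $c\sqrt{|A_2|}>c\sqrt{0.368\cdot0.474\,b}>2.016\sqrt b$, a contradiction.
\end{proof}

The rows meeting $A_1$ and those meeting $A_2$ thus form two proper intervals that cover all rows. So one of the two pieces is an \emph{upper} piece, which meets the top row but not the bottom row. The other is a \emph{lower} piece, which meets the bottom row but not the top row. In particular, each contains a row of the $\ell\times1$ rectangle at the left end of $R$. The same description applies to $B_1$ and $B_2$ at the right end.

\begin{definition}\label{def:param}
Number the pieces so that $w(A_1)=w(A)=b-r$ and $w(B_1)=w(B)=b-\ell$. Let $\omega:=w(A_2)\ge\ell$ and $\omega':=w(B_2)\ge r$. Define $t,u,t',u'$ by
\[
h(A_1)=\tfrac12+t,\quad h(A_2)=\tfrac12+u,\quad h(B_1)=\tfrac12+t',\quad h(B_2)=\tfrac12+u'.
\]
Finally, put
\begin{align*}
d&:=s'+\eta+\omega-\tfrac12,& C&:=s+d+t+u,\\
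d'&:=s+\eta+\omega'-\tfrac12,& C'&:=s'+d'+t'+u'.
\end{align*}
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:signs}
t+u\ge0,\qquad t'+u'\ge0,\qquad d\ge s'-s+\eta\ge0,\qquad d'\ge s-s'.
\end{equation}
In particular, $C\ge s'+t+u>0$ and $C'\ge s+t'+u'>0$.

\begin{claim}\label{cla:cost}
Let $E=e(A,B)+e(A_1,A_2)$ and $E'=e(A,B)+e(B_1,B_2)$. Then $T-E\le\frac32-C$ and $T-E'\le\frac32-C'$. Moreover, $C,C'<\frac12$.
\end{claim}

\begin{proof}
By \eqref{eq:p} and \eqref{eq:iso},
\begin{align*}
E&=p(A_1)+p(A_2)+p(B)-p(R)\\
&\ge(b-r+\omega+1+t+u)+(1+b-\ell)-(1+b)=b+\sigma+\omega+t+u.
\end{align*}
Subtracting this from $T=2+b-\eta$ gives $T-E\le\frac32-C$. By Claim~\ref{cla:corners} and \eqref{eq:step} we have $1<F(A_1)<T-E$, so $C<\frac12$. The argument for $E'$ and $C'$ is the same.
\end{proof}

\subsection{Four rectangles}

A rectangle $Q$ with sides $\frac12-\xi$ and $\frac12-\zeta$ has $T(Q)=\frac32-D(\xi,\zeta)$, where
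\[
D(\xi,\zeta):=\max\bigl\{2\xi+\zeta,\ \xi+2\zeta,\ 4\xi-\tfrac12,\ 4\zeta-\tfrac12\bigr\}.
\]
The function $D$ is non-decreasing in both variables. Claims~\ref{cla:min} and~\ref{cla:cost} show that
\begin{equation}\label{eq:test}
\begin{aligned}
D(\xi,\zeta)&\ge C&&\text{if $Q$ lies in $A_1$ or in $A_2$,}\\
D(\xi,\zeta)&\ge C'&&\text{if $Q$ lies in $B_1$ or in $B_2$,}
\end{aligned}
\end{equation}
with strict inequality when $|Q|\le b/4$. We first apply this to two rectangles of widths $\ell$ and $r$.

\begin{claim}\label{cla:narrowA}
We have $\max\{t,u\}<s-d$. Consequently $d<s$, $s'<2s$ and $s'-s<0.07$.
\end{claim}

\begin{proof}
Let $m=\min\{t,u\}$ and $M=\max\{t,u\}\ge0$. In the $\ell\times1$ rectangle at the left end of $R$, the rows not met by the shorter of $A_1,A_2$ form a rectangle $Q$ inside the other piece. Its sides are $\frac12-s$ and $\frac12-m$, so $D(s,m)\ge C$.

We have $4s-\frac12<0$, as $s\le\sigma/2<0.105$. Also $4m\le2(t+u)\le2C<C+\frac12$. So the last two terms of $D(s,m)$ are less than $C$, and one of $2s+m$ and $s+2m$ is at least $C=s+d+m+M$. That is,
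\begin{equation}\label{eq:alt}
M\le s-d\quad\text{or}\quad M-m\le-d.
\end{equation}
In the first case $m\ge-M\ge d-s$. In the second case $d=0$ and $m=M\ge0$. In both cases $s+m\ge d\ge\eta$, so the two sides of $Q$ add up to at most $1-\eta=\min\{1,b\}$. Hence $|Q|\le b/4$.

It follows that $D(s,m)>C$, so one of the inequalities in \eqref{eq:alt} is strict. The second cannot be, and so $M<s-d$. As $M\ge0$, we get $s'-s\le d<s$. Therefore $s'<2s$ and $s'-s<\sigma/3<0.07$.
\end{proof}

\begin{claim}\label{cla:narrowB}
Let $m'=\min\{t',u'\}$ and $M'=\max\{t',u'\}$. Then $M'\le\max\{s',m'\}-d'$. Consequently $d'\le s'$.
\end{claim}

\begin{proof}
The same construction at the right end of $R$ gives $D(s',m')\ge C'$. Since $s'<2s$, we have $4s'-s<7\sigma/3<\frac12$, so $4s'-\frac12<s\le C'$. As before, $4m'\le2C'<C'+\frac12$. Therefore
\[
s'+m'+\max\{s',m'\}\ge C'=s'+d'+m'+M',
\]
which is the first assertion. If $d'>s'$, it would give $M'<0$ or $M'<m'$, and both are impossible.
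\end{proof}

The other two rectangles reach into the columns that are shared by $A$ and $B$.

\begin{claim}\label{cla:wide}
We have $t+t'\ge0$, and
\begin{align}
D\bigl(d'-s,\ \max\{u,t'\}\bigr)&\ge C,\label{eq:wideA}\\
D\bigl(d-s',\ \max\{u',t\}\bigr)&\ge C'.\label{eq:wideB}
\end{align}
\end{claim}

\begin{proof}
By Claims~\ref{cla:narrowA} and~\ref{cla:narrowB} we have $d+d'<\sigma$. By Definition~\ref{def:param}, this says that $\omega+\omega'<1-2\eta\le b$. So some column meets neither $A_2$ nor $B_2$, and is covered by $A_1\cup B_1$. It follows that $h(A_1)+h(B_1)\ge1$, that is, $t+t'\ge0$. It also follows that one of $A_1,B_1$ is an upper piece and the other is a lower piece. After a reflection, $A_1$ and $B_2$ are upper pieces, and $A_2$ and $B_1$ are lower pieces.

Consider the rectangle in the top left corner of $R$ with width $b-\omega'$ and height $\frac12-\max\{u,t'\}$. Both sides are positive. Its columns miss $B_2$, and its rows miss $A_2$ and $B_1$, so it lies in $A_1$. Its width is at least $1-\eta-\omega'=\frac12-(d'-s)$. Now \eqref{eq:test} and the monotonicity of $D$ give \eqref{eq:wideA}.

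In the same way, the rectangle in the bottom right corner with width $b-\omega$ and height $\frac12-\max\{u',t\}$ lies in $B_1$. This gives \eqref{eq:wideB}.
\end{proof}

It remains to show that these inequalities are inconsistent.

\begin{claim}\label{cla:t}
We have $t'<-2d'$.
\end{claim}

\begin{proof}
Let $\xi=d-s'$ and $\zeta=\max\{u',t\}$. Then $\xi<0$, since $d<s\le s'$. By \eqref{eq:wideB} we have $D(\xi,\zeta)\ge C'>0$. Hence $\zeta>0$, and
\[
\xi+2\zeta\ge C'\quad\text{or}\quad4\zeta-\tfrac12\ge C'.
\]
If $\zeta=t$, then $\zeta<s-d$ by Claim~\ref{cla:narrowA}. This gives $\xi+2\zeta<2s-s'-d\le s\le C'$ and $4\zeta-\frac12<0$, a contradiction. So $\zeta=u'$.

Since $\xi<0$ and $C'<\frac12$, each of the two alternatives implies $2u'>C'$. Thus $u'>s'+d'+t'>t'$. Claim~\ref{cla:narrowB} now gives
\[
s'+d'+t'<u'\le\max\{s',t'\}-d',
\]
so $\min\{s',t'\}<-2d'$. But $-2d'\le2(s'-s)<s'$, so the minimum is $t'$.
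\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We contradict \eqref{eq:wideA}. Let $\xi=d'-s$, $\zeta=\max\{u,t'\}$ and $j=t+u\ge0$, so that $C=s+d+j$. By \eqref{eq:signs} and Claim~\ref{cla:narrowA},
\[
-d'\le s'-s\le d<s.
\]
Since $t+t'\ge0$, we have $u=j-t\le j+t'$. So Claim~\ref{cla:t} gives $\zeta<j-2d'$. We also have $\zeta<s+d$, because $u<s-d$ and $t'<-2d'<s+d$. Using these bounds and $d'\le s'$, we find
\begin{align*}
2\xi+\zeta&<j-2s<C,\\
\xi+2\zeta&<(d'-s)+(s+d)+(j-2d')=d-d'+j<C,\\
4\xi-\tfrac12&\le4(s'-s)-\tfrac12<0<C.
\end{align*}
It remains to bound $4\zeta-\frac12$. If $\zeta=u$, then $4\zeta-\frac12<4s-\frac12<0$. If $\zeta=t'$, then
\[
4\zeta<8(s'-s)<0.42+2d<\tfrac12+C.
\]
So all four terms of $D(\xi,\zeta)$ are less than $C$, contrary to \eqref{eq:wideA}. Hence there is no counterexample.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:search} determines the leading constant in the problem of Llewellyn and Tovey \cite{LT} for king neighbourhoods. Theorem~\ref{thm:king} shows that nested dissection has exactly optimal height when $n=2^k-1$. For other $n$, our two bounds on the treedepth differ by $O(\log n)$, and we do not determine the exact value.

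The constant for four neighbours remains open. Vertex separators in that graph are cheapest along diagonals, so the natural pieces are rectangles tilted by $45^\circ$, and these do not fit the boundary of the square. An induction like ours would have to include triangles and other truncated rectangles.

In dimension $d\ge3$, nested dissection bounds the treedepth of the strong product of $d$ copies of $P_n$ by $\frac{2^d-1}{2^{d-1}-1}\,n^{d-1}$. We do not know whether this constant is optimal.

\end{document}
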